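# Sharp monotonicity of heat kernel diagonals for Bessel processes and geodesic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Kulczycki and Siudeja proved that the diagonal of the transition density of a reflected Bessel process is increasing in integer dimensions $d\ge3$. For every real $d>0$ and every real Robin parameter, we determine exactly which power weights make the diagonal increasing at all times. We then find the optimal radial weight for the heat kernel of a convex geodesic ball in any space form, under Neumann, Robin or Dirichlet conditions. The Euclidean Neumann case is the theorem of Pascu and Gageonea. The Euclidean Dirichlet case proves the conjecture of Bañuelos, Kulczycki and Siudeja on conditioned Brownian motion.

## 1. Introduction

### Known results

We use the generator $\Delta$. Using $\frac12\Delta$ only rescales time.

1. Bañuelos, Kulczycki and Siudeja [BKS, Theorem 1.2] considered the transition density $p$ of the $d$-dimensional Bessel process reflected at $1$. They proved that $r\mapsto p(t,r,r)$ is increasing for all $t>0$ if $d>2$, and that this fails for $d=2$. Their proof uses random walks in $\mathbb R^d$, so $d$ is an integer.
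2. Pascu and Gageonea [PG] proved the Laugesen–Morpurgo conjecture: the diagonal of the Neumann heat kernel of a Euclidean ball is radially increasing.
3. The diagonal of the Dirichlet heat kernel of a Euclidean ball is radially decreasing [BKS, Proposition 5.2]. It was conjectured in [BKS, Conjecture 5.7] that it becomes strictly increasing after division by the square of the ground state. I know of no earlier proof of this conjecture.

Two-sided estimates for kernels of these types are also known [LN, MS]. They hold up to constants and do not give monotonicity.

### New results for Bessel processes

Let $d>0$ and $\beta\in\mathbb R$, and put $\nu=d/2-1$. Let $k(t,r,s)$ be the heat kernel, with respect to $s^{d-1}ds$, of
$$L=\partial_r^2+\frac{d-1}{r}\partial_r\quad\text{on }(0,1),\qquad u'(1)+\beta u(1)=0,$$
with the regular (reflecting) condition at $0$. Put $p_{d,\beta}(t,r,s)=s^{d-1}k(t,r,s)$. The density studied in [BKS] is $p_{d,0}$. The free kernel on $(0,\infty)$ is
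$$k^0(t,r,s)=\frac{(rs)^{-\nu}}{2t}\,e^{-(r^2+s^2)/4t}\,I_\nu\Big(\frac{rs}{2t}\Big).$$
Define
$$Q=\frac{I_{\nu+1}}{I_\nu},\qquad \alpha_d=\sup_{\xi>0}\,2\xi\,(1-Q(\xi)).$$

**Theorem 1.** *Let $d>0$ and $\alpha,\beta\in\mathbb R$.*

*(a) For $t>0$ and $r,s\in(0,1)$,*
$$\partial_r\log k(t,r,s)>\min\{\partial_r\log k^0(t,r,s),\,-\beta r\}.$$

*(b) The function $r\mapsto r^\alpha k(t,r,r)$ is nondecreasing on $(0,1]$ for every $t>0$ if and only if*
$$\alpha\ge\max\{\alpha_d,\,2\beta\}.$$
*In that case it is strictly increasing.*

*(c) We have $0<\alpha_d<\infty$. Moreover, $\alpha_d=d-1$ for $d\ge3$, and $\alpha_d>d-1$ for $0<d<3$.*

This has the following consequences.

- **The diagonal $p_{d,\beta}(t,r,r)$ is increasing for all $t$ if and only if $d\ge3$ and $\beta\le(d-1)/2$.** So the theorem of [BKS] holds for all real $d\ge3$ and fails for $2<d<3$.
- In dimension two, $r^\gamma p_{2,0}(t,r,r)$ is increasing for all $t$ exactly when $\gamma\ge\alpha_2-1$. Numerically, $\alpha_2-1\approx0.218$.
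- The theorem of [BKS] extends to every angular mode. Let $P$ be the Neumann heat kernel of the unit ball of $\mathbb R^n$, $n\ge2$, and let $Y$ be a real normalized spherical harmonic of degree $\ell$. Separating variables in the form $r^\ell v(r)Y(\omega)$ gives
$$r^{n-1}\iint P(t,r\omega,r\omega')Y(\omega)Y(\omega')\,d\omega\,d\omega'=p_{n+2\ell,\ell}(t,r,r).$$
This is increasing for all $t$, with the single exception $(n,\ell)=(2,0)$.

### New results for balls

Let $\Omega=\Omega^n$ be the open geodesic ball with center $o$ and radius $R$ in hyperbolic space, Euclidean space or the sphere. The dimension is $n\ge1$ and the curvature is $\kappa=-1,0,1$ respectively. If $\kappa=1$, assume $R\le\pi/2$. Write $r=\operatorname{dist}(o,x)$.

For $\beta\in(-\infty,\infty]$, let $P_\beta$ be the heat kernel of $\Delta$ with boundary condition $u_r+\beta u=0$, where $\beta=\infty$ means the Dirichlet condition. Let $\varphi_\beta$ be the corresponding ground state, with $\varphi_\beta(o)=1$. Put
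$$\varphi=\varphi_{\max(\beta,0)},$$
and let $\lambda\ge0$ be its eigenvalue. Thus $\varphi\equiv1$ and $\lambda=0$ when $\beta\le0$.

**Theorem 2.** *For all $\beta\in(-\infty,\infty]$ and $t>0$, the radial function*
$$\frac{P_\beta(t,x,x)}{\varphi(x)^2}$$
*is strictly increasing in $r\in[0,R]$. For $\beta=\infty$ it is defined at $r=R$ by continuity.*

*The weight is optimal. For a positive function $\omega$ on $[0,R)$, the product $\omega(r)P_\beta(t,x,x)$ is nondecreasing for every $t>0$ if and only if $\omega\varphi^2$ is nondecreasing.*

The case $\kappa=0$, $\beta=0$ is [PG]. The case $\kappa=0$, $\beta=\infty$ is [BKS, Conjecture 5.7]. The cases $\kappa=\pm1$, $\beta=0$ extend the Laugesen–Morpurgo conjecture to hyperbolic balls and convex spherical caps.

### Methods

Both proofs use the weak and strong parabolic maximum principles, and the second also uses Hopf's boundary lemma [PW, Chapter 3]. Applying the maximum principle to a derivative of the heat kernel is an idea of Cheeger and Yau [CY]; see also [ACMM].

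For Theorem 2 we write the kernel as a function of the distances to the center and to the pole. The signs we seek for its two partial derivatives are suggested by the mirror coupling in [PG]. These derivatives solve a triangular parabolic system in dimension $n+2$, which extends the classical dimension shift for radial functions. A reflection argument and an inequality for the ground state control the coupling term.

## 2. Proof of Theorem 1

We use the following standard facts. The kernel $k$ is smooth, symmetric and positive on $(0,\infty)\times[0,1]^2$, with $k_r(t,0,s)=0$. It defines a strongly continuous semigroup $e^{tL}$ on $C[0,1]$. Also (see [Wa])
$$Q'=1-Q^2-\frac{d-1}{\xi}Q,\qquad \frac{Q(\xi)}{\xi}=\sum_{i\ge1}\frac{2}{\xi^2+j_{\nu,i}^2},\tag{2.1}$$
where $j_{\nu,i}$ are the positive zeros of $J_\nu$, and
$$Q(\xi)=1-\frac{d-1}{2\xi}+\frac{(d-1)(d-3)}{8\xi^2}+O(\xi^{-3})\qquad(\xi\to\infty).\tag{2.2}$$

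### A comparison lemma

**Lemma 3.** *Let $u>0$ solve $u_t=Lu$ on $(t_0,t_1]\times(0,1)$. Assume that $u$ and $u_r$ are continuous on the closed rectangle, that $|u_r|\le Cr$, and that $u_r+\beta u=0$ at $r=1$. Let $m$ be smooth on the closed rectangle, with*
$$m(t,0)=0,\qquad m(t,1)\le-\beta,\qquad m_t\le\Big(m_r+m^2+\frac{d-1}{r}m\Big)_r.\tag{2.3}$$
*If $u_r\ge mu$ at time $t_0$, then $u_r\ge mu$ throughout.*

*Proof.* Put $W=r^{d-1}(u_r-mu)$. Direct differentiation gives
$$W_t-W_{rr}+\frac{d-1}{r}W_r-2m_rW=r^{d-1}u\Big[\Big(m_r+m^2+\frac{d-1}{r}m\Big)_r-m_t\Big]\ge0.\tag{2.4}$$
We have $W=O(r^d)$ as $r\to0$, and $W\ge0$ at $r=1$ and at $t=t_0$. If $K>2\sup m_r$, then (2.4) excludes a negative minimum of $e^{-Kt}W$ at any other point. ∎

### Proof of (a)

Fix $s\in(0,1)$ and put
$$m^0(t,r)=\partial_r\log k^0(t,r,s)=\frac{s\,Q(rs/2t)-r}{2t}.$$
Since $k^0_t=Lk^0$, the function $m^0$ satisfies the last condition of (2.3) with equality. As $t\downarrow0$ we have $m^0(t,1)\to-\infty$. Hence
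$$T=\inf\{t>0:\ m^0(t,1)\ge-\beta\}\in(0,\infty].$$
We use one barrier up to time $T$ and another afterwards.

*Times $t\le T$.* For $0<\varepsilon<T$, let $c=-\beta-m^0(\varepsilon,1)>0$. Choose an integer $M\ge c/\varepsilon$ and set
$$f_\varepsilon(r)=\exp\Big(\frac{c\,r^{2M}}{2M}\Big)k^0(\varepsilon,r,s),\qquad u(t,\cdot)=e^{(t-\varepsilon)L}f_\varepsilon\quad(t\ge\varepsilon).$$
The function $f_\varepsilon$ is smooth and even. It satisfies the Robin condition, and $f_\varepsilon'\ge m^0(\varepsilon,\cdot)f_\varepsilon$.

It follows that $Lu=e^{(t-\varepsilon)L}Lf_\varepsilon$ is continuous up to $t=\varepsilon$. The formula $r^{d-1}u_r=\int_0^r\sigma^{d-1}Lu\,d\sigma$ then gives the regularity required in Lemma 3. So $u_r\ge m^0u$ for $\varepsilon\le t\le T$.

As $\varepsilon\downarrow0$, the measures $f_\varepsilon(r)r^{d-1}dr$ on $[0,1]$ converge weakly to $\delta_s$. Thus $u\to k(t,r,s)$ and $u_r\to k_r(t,r,s)$, and
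$$W=r^{d-1}(k_r-m^0k)\ge0\qquad(0<t\le T).$$
This $W$ satisfies (2.4), and $W(t,1)>0$ for $t<T$. The strong maximum principle gives
$$k_r>m^0k\qquad(0<t\le T,\ 0<r<1).\tag{2.5}$$

*Times $t>T$.* Suppose $T<\infty$, so that $m^0(T,1)=-\beta$. By (2.1), $m^0(T,r)/r$ is decreasing in $r$. Hence $m^0(T,r)\ge-\beta r$ on $[0,1]$, and (2.5) gives $k_r>-\beta rk$ at time $T$ for $0<r<1$.

The function $m=-\beta r$ satisfies (2.3), whose last condition becomes $0\le2\beta^2r$. Lemma 3 and the strong maximum principle give $k_r>-\beta rk$ for all $t>T$ and $0<r<1$. This proves (a).

### Proof of (c)

Put $N(\xi)=2\xi(1-Q(\xi))$. Then $N(0+)=0$ and $N>0$ near $0$. By (2.2),
$$N(\xi)=d-1+\frac{(d-1)(3-d)}{4\xi}+O(\xi^{-2}).$$
So $0<\alpha_d<\infty$ and $\alpha_d\ge d-1$. The last inequality is strict for $1<d<3$ by the expansion, and for $d\le1$ because $\alpha_d>0$.

By (2.1),
$$N'=2(d-1-N)+\frac{N(N-2d+4)}{2\xi}.$$
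If $d>3$, then $N'<0$ wherever $N=d-1$, so $N$ cannot reach that value from below. If $d=3$, the constant $2$ solves this equation, so $N$ cannot reach it by uniqueness. Thus $\alpha_d=d-1$ for $d\ge3$.

### Proof of (b)

By symmetry of $k$ and part (a), for $0<r<1$,
$$r\frac{d}{dr}\log k(t,r,r)>\min\{-N(r^2/2t),\,-2\beta r^2\}\ge-\max\{\alpha_d,2\beta\}.$$
For $\beta<0$ the last step uses $\alpha_d>0$. This proves sufficiency and strictness.

Conversely, suppose that $r^\alpha k(t,r,r)$ is nondecreasing for all $t$. Its derivative at $r=1$ is $(\alpha-2\beta)k(t,1,1)$, so $\alpha\ge2\beta$.

To obtain $\alpha\ge\alpha_d$, we compare $k$ with $k^0$ near the origin. Differentiate $\int_0^1k(t-\tau,r,\sigma)k^0(\tau,\sigma,s)\sigma^{d-1}d\sigma$ in $\tau$ and integrate by parts. This gives
$$k^0(t,r,s)-k(t,r,s)=\int_0^tk(t-\tau,r,1)\,(k^0_r+\beta k^0)(\tau,1,s)\,d\tau .$$
For $s\le\frac12$ and $\tau\le t\le1$, the explicit formula for $k^0$ bounds the absolute value of the second factor by $Ce^{-c/t}$, with $c>0$. For large $\Lambda$ and $v(r)=r^{-\nu}I_\nu(\sqrt\Lambda\,r)$, the Green function formula gives
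$$\int_0^\infty e^{-\Lambda\tau}k(\tau,r,1)\,d\tau=\frac{v(r)}{v'(1)+\beta v(1)},$$
which is bounded in $r$. Hence $|k-k^0|\le C'e^{-c/t}$ for $r,s\le\frac12$ and $t\le1$. For each $\xi>0$ it follows that
$$\lim_{t\downarrow0}\,(2t)^{d/2}\,k\big(t,\sqrt{2t\xi},\sqrt{2t\xi}\big)=\xi^{-\nu}e^{-\xi}I_\nu(\xi).$$
So $\xi^{\alpha/2-\nu}e^{-\xi}I_\nu(\xi)$ is nondecreasing. Its logarithmic derivative is $(\alpha-N(\xi))/2\xi$, and therefore $\alpha\ge\alpha_d$. ∎

## 3. Two-distance coordinates

In Sections 3–5 we assume $n\ge2$. Let $\operatorname{sn}r$ be $\sinh r$, $r$ or $\sin r$ for $\kappa=-1,0,1$ respectively. Put
$$\operatorname{cs}=\operatorname{sn}',\qquad \operatorname{ct}=\operatorname{cs}/\operatorname{sn},\qquad \operatorname{md}(r)=\int_0^r\operatorname{sn}.$$
Then $\operatorname{cs}=1-\kappa\operatorname{md}$, $\operatorname{sn}^2=2\operatorname{md}-\kappa\operatorname{md}^2$, and $\operatorname{ct}'=-\operatorname{ct}^2-\kappa=-\operatorname{sn}^{-2}$. Our assumption on $R$ gives $\operatorname{cs}\ge0$ on $[0,R]$.

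Fix $z\in\Omega$ with $\rho=\operatorname{dist}(o,z)\in(0,R)$. Let $\theta$ be the angle at $o$ between $x$ and $z$. Set
$$A=\operatorname{md}(r),\qquad B=\operatorname{md}(\operatorname{dist}(x,z)),\qquad A_0=\operatorname{md}(\rho).$$
The functions $A$ and $B$ are smooth, and the law of cosines reads
$$B=A+A_0-\kappa AA_0-\operatorname{sn}r\operatorname{sn}\rho\cos\theta.\tag{3.1}$$
In particular, the image $\Sigma\subset\mathbb R^2$ of $\overline{\Omega^n}$ under $(A,B)$ is the same for all $n\ge2$. It is the closure of its interior.

A smooth function $u$ on $\overline\Omega$ that depends only on $(r,\theta)$ can be written $u=F(A,B)$ with $F\in C^\infty(\Sigma)$. To see this, take normal coordinates $(x_1,x')$ at $o$ with $z$ on the positive $x_1$-axis. Whitney's theorem [Wh] says that a smooth function which is even in one variable is a smooth function of the square of that variable and of the remaining variables. So $u$ is a smooth function of $(x_1,|x'|^2)$, and hence of $(x_1,r^2)$. By (3.1), the map $(x_1,r^2)\mapsto(A,B)$ is a diffeomorphism. The same argument applies with time as a parameter, and on the open ball.

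We have
$$|\nabla A|^2=2A-\kappa A^2,\qquad \Delta A=n(1-\kappa A),$$
and the same identities for $B$. From (3.1),
$$G:=\nabla A\cdot\nabla B=\operatorname{sn}r\,(\operatorname{sn}r\operatorname{cs}\rho-\operatorname{cs}r\operatorname{sn}\rho\cos\theta)=A+B-A_0-\kappa AB.\tag{3.2}$$
So on functions of $(A,B)$, the operators $\Delta$ and $\operatorname{sn}r\,\partial_r$ act respectively as
$$\mathcal L_n=(2A-\kappa A^2)\partial_A^2+2G\,\partial_A\partial_B+(2B-\kappa B^2)\partial_B^2+n\big[(1-\kappa A)\partial_A+(1-\kappa B)\partial_B\big],$$
$$\mathcal D=(2A-\kappa A^2)\partial_A+G\,\partial_B .$$
Differentiating the coefficients gives
$$\partial_A\mathcal L_n=(\mathcal L_{n+2}-n\kappa)\partial_A,\qquad \partial_B\mathcal L_n=(\mathcal L_{n+2}-n\kappa)\partial_B,\tag{3.3}$$
$$\partial_A\mathcal D=\mathcal D\partial_A+2(1-\kappa A)\partial_A+(1-\kappa B)\partial_B,\qquad \partial_B\mathcal D=\mathcal D\partial_B+(1-\kappa A)\partial_B.\tag{3.4}$$
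We will regard $F_A$ and $F_B$ as smooth functions on the ball $\Omega^{n+2}$, with a pole, again called $z$, at distance $\rho$ from its center. There $\mathcal L_{n+2}$ is the Laplacian, so the axis of symmetry causes no singularity.

## 4. An inequality for the ground state

Put
$$h=-\varphi'/\varphi,\qquad g=h/\operatorname{sn},$$
where primes denote derivatives in $r$. The function $g$ is smooth and even in $r$, so it is a smooth function of $A$.

**Lemma 4.** *If $0<\beta\le\infty$, then on $[0,R)$,*
$$h'>0\qquad\text{and}\qquad(g\operatorname{cs})'\le\operatorname{ct}(R)\,h'.$$

*Proof.* **Step 1.** Let $\phi>0$ be a smooth radial solution of $\Delta\phi+\mu\phi=0$ in dimension $m\ge2$, and put $H=-\phi'/\phi$. Then
$$(\operatorname{sn}^{m-1}\phi')'=-\mu\operatorname{sn}^{m-1}\phi,\qquad H'=\mu+H^2-(m-1)\operatorname{ct}\,H.\tag{4.1}$$
Differentiating the second equation gives
$$(\phi^2\operatorname{sn}^{m-1}H')'=(m-1)\phi^2\operatorname{sn}^{m-3}H .$$
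Integrating from $0$, we see that $H$, and then $H'$, has the sign of $\mu$ for $r>0$. Also $H'(0)=\mu/m$. Since $\lambda>0$, we get $h'>0$.

The function $\psi=-\varphi'/\operatorname{sn}=-\varphi_A=g\varphi$ is positive on $[0,R]$, by the first equation in (4.1). By (3.3), it is a radial solution in dimension $n+2$ with $\mu=\lambda-n\kappa$. Put $j=-\psi'/\psi$. Then $j'$ has the sign of $\lambda-n\kappa$.

**Step 2.** Define
$$w=g'/g=h-j,\qquad E=w'-w^2-\kappa,\qquad X=w+\operatorname{ct},\qquad Y=w\operatorname{ct}-\kappa .$$
Note that $X=h'/h>0$. Subtracting the Riccati equations (4.1) for $h$ and $j$ gives
$$E=2jX-(n-1)Y .$$
From $w'=E+w^2+\kappa$ and $\operatorname{ct}'=-\operatorname{ct}^2-\kappa$ we get
$$X'=E+(w-\operatorname{ct})X,\qquad Y'=E\operatorname{ct}+(w-\operatorname{ct})Y .$$
Hence $E'=2j'X+(h+j-n\operatorname{ct})E$. Equivalently,
$$(\varphi\psi\operatorname{sn}^nE)'=2\varphi\psi\operatorname{sn}^n\,j'X .$$
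Since $E$ is bounded near $0$, it has the sign of $\lambda-n\kappa$ throughout $(0,R)$.

**Step 3.** The function $\eta=1/g=\varphi/\psi$ is smooth on $[0,R]$. It satisfies $\eta'(0)=0$ and $\eta''+\kappa\eta=-E\eta$. Put
$$\Theta(r)=\eta'(r)\operatorname{sn}(R-r)+\eta(r)\operatorname{cs}(R-r).$$
Then $\Theta'=-E\eta\operatorname{sn}(R-r)$, so $\Theta$ is monotone. Its endpoint values $\eta(0)\operatorname{cs}R$ and $\eta(R)$ are both nonnegative, so $\Theta\ge0$. Finally,
$$\operatorname{sn}R\,(g\operatorname{cs})'-\operatorname{cs}R\;h'=\big(g(r)\operatorname{sn}(R-r)\big)'=-\Theta/\eta^2\le0 .\qquad∎$$

## 5. Monotonicity in Theorem 2 for $n\ge2$

Let $\Omega_+$ denote the open half ball $\{\cos\theta>0\}$, in dimension $n$ or $n+2$. For a function $v$, let $\bar v$ be its composition with the reflection $\theta\mapsto\pi-\theta$.

### Step 1. The system

First let $\beta<\infty$, and put $\gamma=\max(-\beta,0)$. Take $f=\chi(B)$, where $\chi\ge0$ is smooth and nonincreasing, $\int f=1$, and the support of $f$ is a compact subset of $\Omega_+$. Define
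$$u(t,x)=\frac{e^{\lambda t}}{\varphi(x)}\int_\Omega P_\beta(t,x,y)\,\varphi(y)f(y)\,dy.\tag{5.1}$$
Then $u\ge0$. Since $f$ vanishes near the boundary, $u$ is smooth on $[0,\infty)\times\overline\Omega$. It satisfies
$$u_t=\Delta u-2h\,u_r,\qquad u_r=\gamma u\ \text{ at }r=R,\qquad u(0,\cdot)=f.\tag{5.2}$$
Write $u=F(t,A,B)$, so that $F_t=\mathcal L_nF-2g\mathcal DF$, and put
$$a=F_A,\qquad b=-F_B .$$
On $\Omega^{n+2}$, let $\mathcal M=\Delta-2h\partial_r-n\kappa$. By (3.3) and (3.4),
$$b_t=\mathcal Mb-2g\operatorname{cs}r\;b,\tag{5.3}$$
$$a_t=\mathcal Ma-(2g_A\operatorname{sn}^2r+4g\operatorname{cs}r)\,a+2Sb,\qquad S=g_AG+g\,(1-\kappa B).\tag{5.4}$$
All coefficients are smooth, and all except $S$ are invariant under the reflection.

The boundary condition is $\mathcal DF=\gamma\operatorname{sn}R\,F$. This identity and its derivative in $B$ give
$$\operatorname{sn}^2R\;a=Gb+\gamma\operatorname{sn}R\;F,\qquad b_r=(\gamma-\operatorname{ct}R)\,b\qquad\text{at }r=R.\tag{5.5}$$
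By (3.2), $G\ge\operatorname{sn}R\operatorname{sn}(R-\rho)>0$ at $r=R$. At time $0$ we have $a=0$ and $b=-\chi'(B)\ge0$.

Using $g_A=g'/\operatorname{sn}$, (3.1) and (3.2), we find
$$S=\operatorname{cs}\rho\;h'-\operatorname{sn}\rho\cos\theta\,(g\operatorname{cs})'.$$
Since $\operatorname{ct}R\ge0$, Lemma 4 gives
$$S\ge\frac{\operatorname{sn}(R-\rho)}{\operatorname{sn}R}\,h'\ge0\ \text{ on }\Omega_+,\qquad S+\bar S=2\operatorname{cs}\rho\;h'\ge0.\tag{5.6}$$
For $\beta\le0$ these inequalities are trivial, because $h=S=0$.

### Step 2. The signs of $a$ and $b$

We use the weak maximum principle on $\Omega^{n+2}$ and its half ball in the following form. Suppose $v_t\ge\mathcal Mv+cv$ with $c$ bounded, and $v(0,\cdot)\ge0$. Suppose that at each boundary point either $v\ge0$, or $r=R$ and $v_r=c_0v$ for a fixed constant $c_0$. Then $v\ge0$. Indeed, $e^{-KA-K't}v$ has no negative minimum on a bounded time interval if first $K$, and then $K'$, is large.

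We apply this four times.

1. By (5.3) and (5.5), $b\ge0$. Then (5.5) gives $a\ge0$ at $r=R$.

2. The function $b-\bar b$ satisfies the same equation and Robin condition as $b$. It vanishes on the flat face of $\Omega_+$ and is initially nonnegative in $\Omega_+$. So $b\ge\bar b$ on $\Omega_+$.

3. The function $a+\bar a$ satisfies (5.4) with $Sb$ replaced by $Sb+\bar S\bar b$. On $\Omega_+$, by (5.6),
$$Sb+\bar S\bar b=S(b-\bar b)+(S+\bar S)\bar b\ge0 .$$
By symmetry, $Sb+\bar S\bar b\ge0$ on the whole ball. The initial and boundary values of $a+\bar a$ are nonnegative, so $a+\bar a\ge0$. In particular, $a\ge0$ on the flat face of $\Omega_+$.

4. Now $a\ge0$ on all of $\partial\Omega_+$, and $Sb\ge0$ in $\Omega_+$. So $a\ge0$ in $\Omega_+$.

We have proved
$$b\ge0\ \text{ in }\Omega,\qquad a\ge0\ \text{ in }\Omega_+ .\tag{5.7}$$

### Step 3. Two limits

Off the axis through $o$ and $z$, the vectors $\nabla A$ and $\nabla B$ are independent, and $\nabla u=a\nabla A-b\nabla B$. So (5.7) passes to smooth limits under local $C^1$ convergence. This holds first off the axis, and then on it by continuity.

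Keep $f$ fixed and let $\beta\uparrow\infty$. The forms $\int_\Omega|\nabla v|^2+\beta\int_{\partial\Omega}v^2$ increase to the form of the Dirichlet Laplacian. By monotone convergence of closed forms [Si], the semigroups converge strongly in $L^2$. By compactness of $H^1\subset L^2$ the first eigenvalues converge, so $\varphi_\beta\to\varphi_\infty$ smoothly by the radial ODE. Interior parabolic estimates now show that the functions (5.1) converge locally smoothly for $t>0$. Hence (5.7) also holds for $\beta=\infty$.

Next, for any $\beta\in(-\infty,\infty]$, let the support of $f$ shrink to $z$. It follows that (5.7) holds for
$$u^*(t,x)=\frac{e^{\lambda t}P_\beta(t,x,z)}{\varphi(x)\varphi(z)},\qquad t>0 .$$
From now on $a$ and $b$ refer to $u^*$. They satisfy (5.3) and (5.4) in the interior, and (5.5) if $\beta<\infty$. Since $\nabla B(z)=0$ and $P_\beta$ is symmetric,
$$\frac{d}{d\rho}\,\frac{e^{\lambda t}P_\beta(t,z,z)}{\varphi(z)^2}=2\operatorname{sn}\rho\;a(t,z)\ge0.\tag{5.8}$$

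### Step 4. Strictness

Suppose $a(t_0,z)=0$. By (5.4), (5.6) and (5.7), $a$ is a nonnegative supersolution in $\Omega_+$. The strong maximum principle gives $a\equiv0$ on $(0,t_0]\times\Omega_+$.

If $\beta>0$, then $S>0$ on $\Omega_+$ by (5.6) and Lemma 4. So (5.4) forces $b\equiv0$ on the same set.

If $\beta\le0$, then (5.5) gives $b=b_r=0$ on the spherical part of $\partial\Omega_+$ for $t\le t_0$. The strong maximum principle and Hopf's lemma, applied to (5.3), give $b\equiv0$ for $t<t_0$.

In both cases $u^*(t,\cdot)$ is constant on $\Omega_+$ for every $t<t_0$. This is impossible, because $u^*(t,\cdot)$ tends to a positive multiple of $\delta_z$ as $t\downarrow0$. So the derivative in (5.8) is positive for all $t>0$ and $\rho\in(0,R)$.

For $\beta=\infty$, the quotient extends continuously to $r=R$. Indeed, $P_\infty(t,\cdot,\cdot)$ is smooth on $\overline\Omega\times\overline\Omega$ and vanishes when either variable is on the boundary, while $\varphi'(R)\ne0$. This proves the monotonicity statement for $n\ge2$. ∎

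## 6. Completion of the proof of Theorem 2

### The case $n=1$

Here $\Omega=(-R,R)$ and $\varphi(x)=\cos(\sqrt\lambda\,x)$. The function $h(x)=\sqrt\lambda\tan(\sqrt\lambda\,x)$ is odd and nondecreasing.

Let $\beta<\infty$ and $z\in(0,R)$. Define $u$ by (5.1), where $f\in C_c^\infty(0,R)$ is a nonincreasing function of $|x-z|$ with integral $1$. Then $u$ solves (5.2). The maximum principle on $[0,R]$ gives $u(t,y)\ge u(t,-y)$ for $y\ge0$.

Let
$$\Gamma=\{(x,y):\ x\le y\le R,\ \ 0\le x+y\le2z\},$$
and for $\varepsilon>0$ put
$$Z(t,x,y)=u(t,y)-u(t,x)+\varepsilon(y+t).$$
On $\Gamma$ we have $|x|\le y$ and $|y-z|\le|x-z|$. So $Z\ge0$ when $t=0$, when $x=y$, and when $x+y=0$.

Suppose $Z$ has a negative minimum on $[0,t_1]\times\Gamma$. At the minimum, $t>0$, $x<y$ and $x+y>0$. Also $y<R$, because $Z_y=\gamma u+\varepsilon>0$ at $y=R$. We may therefore move $(x,y)$ in the directions $\pm(1,-1)$ and $(-1,-1)$. Since $Z_{xy}=0$, this gives
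$$Z_x=Z_y=:\zeta\le0,\qquad Z_{xx}+Z_{yy}\ge0 .$$
As $h(x)+h(y)\ge0$ and $h(y)\ge0$, equation (5.2) yields
$$Z_t=Z_{xx}+Z_{yy}-2\zeta\,(h(x)+h(y))+2\varepsilon h(y)+\varepsilon>0 .$$
This contradicts $Z_t\le0$ at the minimum.

Letting $\varepsilon\downarrow0$ gives $u(t,z+\delta)\ge u(t,z-\delta)$ for small $\delta>0$. Hence $u_x(t,z)\ge0$. The two limits of Section 5, Step 3, show that $P_\beta(t,x,x)/\varphi(x)^2$ is nondecreasing on $[0,R)$ for all $\beta\in(-\infty,\infty]$.

The eigenfunction expansion $P_\beta(t,x,x)=\sum_ie^{-\lambda_it}\phi_i(x)^2$ extends to an entire function of $x$. So the quotient is either strictly increasing or constant.

- If $\beta<0$, its derivative at $R$ is $-2\beta P_\beta(t,R,R)>0$.
- If $\beta\ge0$, then $\phi_i(x)^2=c_i\big(1\pm\cos(2\sqrt{\lambda_i}\,x)\big)$ with $c_i>0$ and distinct frequencies. An absolutely convergent trigonometric series on $\mathbb R$ determines its coefficients, so the sum is not a multiple of $\varphi^2$.

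Thus the quotient is strictly increasing.

### Optimality of the weight

If $\omega\varphi^2$ is nondecreasing, then so is $\omega P_\beta=(\omega\varphi^2)(P_\beta/\varphi^2)$.

Conversely, suppose $\omega(r)P_\beta(t,x,x)$ is nondecreasing for every $t$. If $\beta\ge0$, then $e^{\lambda t}P_\beta(t,x,x)\to\varphi(x)^2/\|\varphi\|_2^2$ as $t\to\infty$. If $\beta<0$, then $(4\pi t)^{n/2}P_\beta(t,x,x)\to1=\varphi(x)^2$ as $t\downarrow0$ at every interior point. In both cases $\omega\varphi^2$ is a pointwise limit of nondecreasing functions, and so it is nondecreasing. ∎
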